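\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\Df}{D_{\mathrm{fin}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rt}{\mathrm{root}}
\begin{document}

\title{Implication depth in the model-theoretic characterization of intuitionistic propositional formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov showed that a first-order formula invariant under asimulations between intuitionistic models is equivalent, on these models, to an intuitionistic propositional formula. A quantitative form of this theorem is proved, both for all intuitionistic models and for the finite ones. For formulas with $q\geq5$ nested quantifiers and $n\geq2$ unary predicates, the implication depth needed in the worst case lies between $\exp_{q-3}(n-3)$ and $\exp_{q-3}(n+4q)$, where $\exp_d$ is the $d$-fold iterated exponential. As a function of $n$, the depth is bounded for $q\leq2$, polynomial and unbounded for $q=3$, and exponential for $q=4$. For one predicate it is linear in $q$.
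\end{quote}

\begin{quote}
{\bf Keywords.} intuitionistic logic, asimulation, Van Benthem's theorem, finite model theory, implication depth.
\end{quote}

Van Benthem's theorem identifies modal propositional logic with the bisimulation-invariant part of first-order logic. It has two well-known refinements. It remains true on finite models \cite{Ro}, and an invariant formula with $q$ nested quantifiers has a modal equivalent of depth at most $2^q-1$, whatever its vocabulary. This bound is optimal \cite{Ot04}.

The intuitionistic counterpart of Van Benthem's theorem was found in \cite{Ol13}, with asimulations in place of bisimulations. Its proof uses compactness, so it gives no bound on the depth and does not apply to finite models. Later work treated predicate logic \cite{Ol14}, Lindstr\"om-type maximality \cite{BO} and intuitionistic modal logic \cite{GMS}. The results closest to ours are the modal characterization theorems over transitive and finite transitive frames in \cite{DO}; see also \cite{Ot26}. The mere existence of an intuitionistic equivalent on finite models can be derived from those results, and we do not count it as new.

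We determine how deep the equivalent formula has to be. On intuitionistic models there is no bound in terms of $q$ alone, already for $q=3$. With $n$ unary predicates and any fixed $q\geq4$, the optimal bound is
\[
\exp_{q-3}(\Theta(n)),\qquad\text{where }\exp_0(x)=x,\quad\exp_{d+1}(x)=2^{\exp_d(x)}.
\]
To our knowledge, neither a non-elementary lower bound nor an upper bound of this height was known. Our upper bound starts from the method of Dawar and Otto, which is to unravel a model into a tree with many copies of every subtree and then shorten paths. In our setting this yields a tower of height $q-2$. Removing the last exponential takes a further argument, which passes through models that are not trees.

Section \ref{S:Prel} fixes notation and recalls the known facts that we use. Section \ref{S:Up} proves the characterization with an explicit bound, and section \ref{S:Low} constructs invariant formulas that need large depth. The two sides are combined in section \ref{S:Main}, where the main result is Theorem \ref{T:main}. Section \ref{S:End} lists what remains open.

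\section{Preliminaries}\label{S:Prel}

Formulas are first-order formulas with identity in a vocabulary $\Sigma_n=\{R^2,P_1^1,\dots,P_n^1\}$, $n\geq1$. The \emph{degree} of a formula is its quantifier rank. The \emph{colour} $c(a)$ of a point $a$ of a model is the set of those $r$ for which $P_r(a)$ holds. A model is \emph{intuitionistic} if $R$ is reflexive and transitive and $aRb$ implies $c(a)\subseteq c(b)$. We then write $a\leq b$ for $aRb$ and say that $a$ \emph{sees} $b$. An \emph{ordered model} is a finite intuitionistic model in which $\leq$ is antisymmetric. A property of points is \emph{persistent} if it passes from a point to all the points it sees.

Intuitionistic formulas $\alpha,\beta,\dots$ are built from $p_1,\dots,p_n,\bot,\top$ by $\wedge,\vee,\to$. The standard translation $ST(\alpha,x)$ sends $p_r,\bot,\top$ to $P_r(x)$, $x\neq x$, $x=x$, commutes with $\wedge$ and $\vee$, and satisfies
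\[
ST(\alpha\to\beta,x)=\forall y(R(x,y)\to(ST(\alpha,y)\to ST(\beta,y))).
\]
We identify $\alpha$ with its translation. The \emph{depth} of $\alpha$ is the greatest number of nested implications in it, that is, the degree of $ST(\alpha,x)$.

\begin{definition}
Let $M,N$ be models, taken with disjoint domains. An asimulation is a relation $A\subseteq(M\times N)\cup(N\times M)$ such that, whenever $aAb$, we have $c(a)\subseteq c(b)$, and for each $b'$ with $bRb'$ there is an $a'$ with $aRa'$, $a'Ab'$ and $b'Aa'$. A formula $\varphi(x)$ is invariant on a class of models if $\varphi(a)$ and $aAb$ imply $\varphi(b)$ for every asimulation $A$ between models of the class.
\end{definition}

\begin{theorem}[\cite{Ol13}]\label{T:Ol}
A formula $\varphi(x)$ is invariant on intuitionistic models iff it is equivalent on them to an intuitionistic formula.
\end{theorem}

If $Z$ is a bisimulation, then $Z\cup Z^{-1}$ is an asimulation. So an invariant formula does not distinguish bisimilar points. On intuitionistic models it is also persistent: for $a\leq a'$, add the pair $(a,a')$ to the identity relation, taken in both directions, between two copies of the model.

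\begin{definition}
$D(q,n)$ is the least $d$ such that every $\Sigma_n$-formula $\varphi(x)$ of degree at most $q$ which is invariant on intuitionistic models is equivalent on them to an intuitionistic formula of depth at most $d$. The number $\Df(q,n)$ is defined in the same way, with both invariance and equivalence restricted to finite intuitionistic models.
\end{definition}

Both functions are non-decreasing in each argument. By the finite model property \cite{CZ}, intuitionistic formulas that agree on finite intuitionistic models agree on all of them. Together with Theorem \ref{T:Ol} this gives
\begin{equation}\label{E:fin}
D(q,n)\leq\Df(q,n).
\end{equation}
We therefore prove upper bounds for $\Df$ and lower bounds for $D$.

For points of possibly different $\Sigma_n$-models, $a\sim_0b$ means $c(a)=c(b)$. Further, $a\sim_{d+1}b$ means that $c(a)=c(b)$ and every $R$-successor of either point is $\sim_d$-related to an $R$-successor of the other. The following lemma is standard; cf.\ \cite{Vi}.

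\begin{lemma}\label{L:basic}
\begin{enumerate}
\item $a\sim_db$ iff $a$ and $b$ satisfy the same intuitionistic formulas of depth at most $d$.
\item For each $\sim_d$-class $t$ there is an intuitionistic formula $\nu_t$ of depth at most $d+1$ which holds exactly at the points with no $R$-successor in $t$.
\item On any class of intuitionistic $\Sigma_n$-models, a persistent property which is constant on $\sim_d$-classes is defined by an intuitionistic formula of depth at most $d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to equivalence there are finitely many formulas of depth at most $d$. Assume (1) for $d$. Let $\alpha_t$ be the conjunction of those of them true in $t$, and $\beta_t$ the disjunction of those false in $t$. Then $\nu_t=\alpha_t\to\beta_t$ satisfies (2). This gives the right-to-left direction of (1) for $d+1$, and the other direction follows from the clause for implication. The case $d=0$ of (1) is clear. For (3), take the conjunction of the $\nu_t$ over the classes $t$ containing a point at which the property fails.
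\end{proof}

We write $\equiv_j$ for indistinguishability by formulas of degree at most $j$, or equivalently in the $j$-round Ehrenfeucht--Fra\"iss\'e game. Structures may carry named points and a marked subset. We use three familiar facts about these games (see \cite{Li} for background).

\begin{itemize}
\item[(C)] \emph{Composition.} Let two structures be divided into corresponding parts. Suppose that the order between points of different parts is determined, by the same rule in both structures, by their parts and marks. If corresponding parts are $\equiv_j$-equivalent, with their marks and names, then so are the structures. Duplicator plays in each part separately.
\item[(L)] \emph{Long orders.} Any two finite linear orders with at least $2^j$ elements are $\equiv_j$-equivalent.
\item[(A)] \emph{Absorption.} Let each of two structures consist of the same core, which contains the named points, and a family of mutually incomparable branches. Suppose that the order between a branch point and a core point is determined, by one rule, by the mark of the former and by the latter. Suppose also that for each branch $B$ on either side and each $z\in B$, at least $j$ branches $B'$ on the other side contain a point $z'$ with $(B,z)\equiv_{j-1}(B',z')$. Then the structures are $\equiv_j$-equivalent. Whenever Spoiler enters an unused branch, Duplicator pairs it with a suitable unused branch.
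\end{itemize}

\section{A bounded version of the characterization}\label{S:Up}

Fix $q\geq2$ and $n$. Unless stated otherwise, models in this section are ordered, and a \emph{chain} is a strictly increasing, possibly empty, sequence of points. We first work with types defined from the strict order:
\[
\sigma_0(a)=c(a),\qquad\sigma_{d+1}(a)=(c(a),\{\sigma_d(a')\mid a'>a\}).
\]
The value $\sigma_{d+1}(a)$ determines $\sigma_d(a)$. If $\sigma_d(a)=\sigma_d(b)$ and $a<v_1<\dots<v_s$ with $s\leq d$, then there is a \emph{matching} chain $b<u_1<\dots<u_s$, that is, one with $\sigma_{d-i}(u_i)=\sigma_{d-i}(v_i)$ for all $i$.

\begin{definition}
The tree $T(a)$ consists of a root of colour $c(a)$, placed below $q$ disjoint copies of $T(g)$ for each $g>a$. We write $a\approx_jb$ if $(T(a),\rt)\equiv_j(T(b),\rt)$.

A context is a finite, possibly empty, coloured tree with a marked downward closed chain, its spine. The product $CC'$ of contexts is their disjoint union, with the spine of $C$ placed below all of $C'$. Its spine is the union of the two spines. We regard $T(a)$ as a context whose spine is the root, and for a chain $v=(v_1,\dots,v_s)$ we put $T(v)=T(v_1)\cdots T(v_s)$.
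\end{definition}

Every point of $T(v)$ is a copy of a point of the original model and is bisimilar to it. By (C), products respect $\equiv_j$. By (C) and (L), two products of at least $2^j$ factors each are $\equiv_j$-equivalent if all the factors lie in one $\equiv_j$-class.

Let $T^-(a)$ denote $T(a)$ with one immediate subtree removed. By (A),
\begin{equation}\label{E:minus}
(T^-(a),\rt)\equiv_{q-1}(T(a),\rt).
\end{equation}
If the path from the root to $z\in T(a)$ is a copy of the chain $v=(v_1,\dots,v_s)$, then, apart from marks, $T(a)=T^-(v_1)\cdots T^-(v_{s-1})T(v_s)$. Hence
\begin{equation}\label{E:path}
(T(a),\rt,z)\equiv_{q-1}(T(v),\rt,\text{last spine point}).
\end{equation}

Put $h=n$ if $q=3$. If $q\geq4$, put $h=n+\tau$, where $\tau$ is the number of $\equiv_{q-4}$-classes of ordered $\Sigma_n$-models with one named point. Define
\[
k=\begin{cases}0&\text{if }q=2,\\(h+1)(2^{q-2}+2)&\text{if }q\geq3,\end{cases}
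\qquad\qquad\ell=(q+1)(k+1)+1.
\]

\begin{lemma}\label{L:del}
Every chain $v$ of length greater than $k$ has an entry whose deletion leaves a chain $v'$ such that $T(v)\equiv_{q-2}T(v')$ as contexts.
\end{lemma}
\begin{proof}
For $q=2$ there is nothing to prove. Let $j=q-3\geq0$ and $e=2^j$. If $j=0$, the $\approx_j$-class of a point $a$ is determined by $c(a)$. If $j>0$, then by (A) it is determined by $c(a)$ together with the set of $\equiv_{j-1}$-classes of the structures $(T(g),z)$ with $g>a$. Along a chain the colour grows and this set shrinks, so the $\approx_j$-class changes at most $h$ times. Since $k=(h+1)(2e+2)$, the chain $v$ has a run of $2e+3$ consecutive $\approx_j$-equivalent entries. Delete the middle entry $g$ of this run, and let $f$ be the entry just before $g$.

We answer Spoiler's first move $z$ so that Duplicator wins the remaining $j$ rounds. If $z$ lies in a factor common to both products, answer with the same point. The two positions then differ only in the length of one sequence of $\equiv_j$-equivalent factors without named points, and both lengths are at least $e$. So (C) and (L) apply.

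Suppose that $z$ lies in the deleted factor $T(g)$. We claim that there is a $z'\in T(f)$ with $(T(g),\rt,z)\equiv_j(T(f),\rt,z')$. If $z$ is the root, take the root. Otherwise $z$ lies in an immediate subtree $T(g')$ with $g'>g>f$. Take the same point in an immediate subtree $T(g')$ of $T(f)$. The complements of these two subtrees are equivalent by \eqref{E:minus} and $g\approx_jf$, which proves the claim. Answer with $z'$. Within the run, the chosen factors are preceded by $e+1$ and $e$ factors respectively, and both are followed by $e+1$ factors. Again (C) and (L) apply.
\end{proof}

\begin{corollary}\label{C:del}
Let $v$ have length $2k+2$ and let $z\in T(v)$. Then one can delete an entry of $v$ whose factor does not contain $z$ so that the resulting chain $v'$ satisfies $(T(v),z)\equiv_{q-2}(T(v'),z)$, with spines marked.
\end{corollary}
\begin{proof}
On one side of the factor containing $z$ there are more than $k$ factors. Apply Lemma \ref{L:del} to them and use (C).
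\end{proof}

\begin{lemma}\label{L:tree}
If $j\leq q-1$ and $\sigma_{j(k+1)}(a)=\sigma_{j(k+1)}(b)$, then $a\approx_jb$.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. Assume the lemma for some $j\leq q-2$, and let $a,b$ have the same $\sigma_{(j+1)(k+1)}$. By symmetry it suffices to find, for each $z\in T(a)$, a $z'\in T(b)$ with $(T(a),\rt,z)\equiv_j(T(b),\rt,z')$. Since $a\approx_jb$, the root is answered by the root.

Otherwise the path to $z$ is a copy of a chain $avg$. By repeated use of Lemma \ref{L:del}, shorten $v$ to a chain $v'$ of length at most $k$ with $T(v)\equiv_jT(v')$. Let $ug'$ be a chain above $b$ matching $v'g$. Corresponding entries have the same $\sigma_{j(k+1)}$, so they are $\approx_j$-equivalent. Thus $T(avg)\equiv_jT(av'g)\equiv_jT(bug')$, with the first and last spine points named. By \eqref{E:path}, any $z'$ whose path is a copy of $bug'$ will do.
\end{proof}

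Lemma \ref{L:tree} handles formulas of degree $q-1$. The next theorem handles one more quantifier at almost no cost in depth. It does not compare $T(a)$ and $T(b)$ in a single game. Instead, it connects them by a long sequence of models, in which consecutive members are bisimilar or $\equiv_q$-equivalent.

\begin{theorem}\label{T:strict}
Let $\varphi(x)$ have degree at most $q$, and suppose that it does not distinguish bisimilar points of ordered models. If $a\in M$, $b\in N$ and $\sigma_\ell(a)=\sigma_\ell(b)$, then $\varphi$ has the same truth value at $a$ and at $b$.
\end{theorem}
\begin{proof}
Consider finite families $\X$ of ordered models all of whose colours include $c(a)=c(b)$. Let $\langle\X\rangle$ consist of a root of colour $c(a)$ below $q$ disjoint copies of every member of $\X$. The \emph{value} of $\X$ is the truth value of $\varphi$ at this root. We must show that
\[
\X_M=\{T(g)\mid g>a\}\quad\text{and}\quad\X_N=\{T(y)\mid y>b\}
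\]
have the same value.

Say that $\X$ \emph{covers} a model if each point of that model is bisimilar to a point of a member of $\X$. If two families cover each other's members, their roots are bisimilar and their values are equal. We also have the following rule.

\begin{quote}
$(*)$ Suppose that for each $z\in X$ there are a model $Y_z$ covered by $\X$ and a point $z'\in Y_z$ with $(X,z)\equiv_{q-1}(Y_z,z')$. Then adding $X$ to $\X$ does not change the value.
\end{quote}
Indeed, we may add all the $Y_z$, since they are covered. We may then add $X$, which by (A) preserves the $\equiv_q$-class of the root. Finally we may remove the added $Y_z$.

Call $(v,y)$ \emph{admissible} if $v=(v_1,\dots,v_s)$ is a chain in $M$ strictly above $a$, $0\leq s\leq2k+2$, and there is a \emph{witness} $b<u_1<\dots<u_s<y$ in $N$ with $\sigma_{\ell-i}(u_i)=\sigma_{\ell-i}(v_i)$ for all $i$. For such a pair, $H(v,y)=T(v)T(y)$ is an ordered model. List the admissible pairs so that $(v',y')$ precedes $(v,y)$ whenever $y'>y$, and whenever $y'=y$ and $v'$ is shorter than $v$.

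\emph{Claim.} Starting with any family that includes $\X_M$, we can add the models $H(v,y)$ in this order without changing the value.

Let $\X$ be the family reached just before $(v,y)$, and let $u=(u_1,\dots,u_s)$ be a witness. Choose $g\in M$ strictly above $v_s$ (above $a$, if $s=0$) with $\sigma_{\ell-s-1}(g)=\sigma_{\ell-s-1}(y)$. Since $\ell-(2k+3)=(q-1)(k+1)$, Lemma \ref{L:tree} gives
\[
g\approx_{q-1}y\quad\text{and}\quad v_i\approx_{q-1}u_i\quad(1\leq i\leq s).
\]

\emph{Case 1.} Let $s<2k+2$. We apply $(*)$ to $X=H(v,y)$. If $z$ lies in $T(v)$ or is the root of $T(y)$, replace $T(y)$ by $T(g)$. This preserves the $\equiv_{q-1}$-class of $(X,z)$, and $T(v)T(g)$ is covered by $\X_M$.

Otherwise $z$ lies in an immediate subtree $T(y')$ of $T(y)$, so that $X=T(v)T^-(y)T(y')$. By \eqref{E:minus} we may replace $T^-(y)$ by $T(g)$, and we get $(X,z)\equiv_{q-1}(H(vg,y'),z)$. The pair $(vg,y')$ is admissible, with witness $uy$. It precedes $(v,y)$, so $H(vg,y')\in\X$.

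\emph{Case 2.} Let $s=2k+2$. For $1\leq i\leq s$ let $u^i$ and $v^i$ result from $u$ and $v$ by deleting the $i$th entry. Using $\sigma_\ell(a)=\sigma_\ell(b)$ afresh, choose a chain $w^i$ above $a$ that matches $u^i$. The pair $(w^i,y)$ is admissible and precedes $(v,y)$, so $H(w^i,y)\in\X$. Corresponding entries of $w^i$, $u^i$ and $v^i$ are $\approx_{q-1}$-equivalent, whence
\begin{equation}\label{E:wv}
T(w^i)\equiv_{q-1}T(v^i)\quad\text{as contexts.}
\end{equation}

Form a model $Y$ from one copy of $T(y)$ and, for each $i$, $q$ copies of $T(w^i)$. These copies of the $T(w^i)$ are mutually incomparable branches, and the spine of each is placed below all of $T(y)$. Every point of $Y$ generates the same submodel as it does in some $H(w^i,y)$, so $\X$ covers $Y$. Let $X$ be $Y$ with one further branch $T(v)$ attached in the same way. We check the hypothesis of $(*)$ for $X$.

Suppose that $z\in Y$. Take as the core $T(y)$ together with the branch containing $z$, if there is one. At least $q-1$ copies of each $T(w^i)$ lie outside the core. By Corollary \ref{C:del} and \eqref{E:wv}, for each $z_1\in T(v)$ there are an $i$ and a $z_2\in T(w^i)$ with $(T(v),z_1)\equiv_{q-2}(T(w^i),z_2)$. Hence (A) gives $(X,z)\equiv_{q-1}(Y,z)$.

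Suppose that $z$ lies in the new branch $T(v)$. Replace $T(y)$ by $T(g)$ and every copy of $T(w^i)$ by $T(v^i)$. By (C) and \eqref{E:wv}, this preserves the $\equiv_{q-1}$-class of $(X,z)$. Since $vg$ and all the $v^ig$ are chains in $M$, the resulting model is covered by $\X_M$.

So $X$ can be added. The families $\X\cup\{X\}$ and $\X\cup\{H(v,y)\}$ cover each other's members, and the Claim follows.

Let $\mathcal H$ be the family of all the $H(v,y)$, and let $\mathcal H'$ be defined in the same way with $(M,a)$ and $(N,b)$ interchanged. Taking $v$ empty, we see that $\X_N\subseteq\mathcal H$ and $\X_M\subseteq\mathcal H'$. By the Claim and its mirror image, we can add first $\mathcal H$ and then $\mathcal H'$ to $\X_M$. Thus $\X_M$ has the value of $\mathcal H\cup\mathcal H'$. By symmetry, so has $\X_N$.
\end{proof}

It remains to pass from the strict order to the reflexive one. Let $M^K$ have the points $(a,i)$, for $a\in M$ and $0\leq i\leq K$, with $(a,i)$ coloured as $a$. Put $(a,i)<(a',i')$ iff either $a<a'$, or $a=a'$ and $i>i'$. Then $(a,i)$ is bisimilar to $a$.

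\begin{lemma}\label{L:stut}
If $a\in M$, $b\in N$ and $a\sim_{3K}b$, then $\sigma_K(a,K)=\sigma_K(b,K)$ in $M^K$ and $N^K$.
\end{lemma}
\begin{proof}
Put $s_j(a)=\sigma_j(a,K)$ and $E_j(a)=\{\sigma_j(a',i)\mid a'\geq a,\ 0\leq i\leq K\}$. The strict successors of $(a,i+1)$ are $(a,i)$ and its strict successors. So $\sigma_j(a,i+1)$ is determined by $\sigma_j(a,i)$. Also, by induction on $j$, the value $\sigma_j(a,i)$ is the same for all $i\geq j$. It follows that
\begin{equation}\label{E:s}
s_{j+1}(a)=(c(a),E_j(a))\qquad(j<K).
\end{equation}

We show by induction on $j\leq K$ that $\sim_{3j}$-related points have the same $s_j$. This is clear for $j=0$. Let $j<K$ and $a\sim_{3j+3}b$. By \eqref{E:s} and symmetry, it suffices to prove that $\sigma_j(a',i)\in E_j(b)$ for all $a'\geq a$ and all $i$. Choose $b'\geq b$ with $a'\sim_{3j+2}b'$, so that $s_j(a')=s_j(b')$. If $j=0$, we are done. Assume $j>0$.

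\emph{Case 1.} Some $a''>a'$ has $s_j(a'')=s_j(a')$. We have $(a',K)\leq(a',i)<(a'',K)$. The three sets of $\sigma_{j-1}$-values of strict successors are nested, and the outer two are equal. Hence $\sigma_j(a',i)=s_j(a')=s_j(b')\in E_j(b)$.

\emph{Case 2.} There is no such $a''$. Choose a maximal $b''\geq b'$ with $s_j(b'')=s_j(a')$, and then $a''\geq a'$ with $a''\sim_{3j+1}b''$. Since $s_j(a'')=s_j(a')$, we must have $a''=a'$. So $a'$ and $b''$ see the same $s_j$-values. For both of them, the strict successors are exactly the points seen whose $s_j$-value differs from $s_j(a')$. Their strict successors therefore have the same $s_j$-values. By \eqref{E:s},
\[
\sigma_j(a',0)=\Bigl(c(a'),\bigcup_{f>a'}E_{j-1}(f)\Bigr)=\Bigl(c(b''),\bigcup_{f>b''}E_{j-1}(f)\Bigr)=\sigma_j(b'',0).
\]
Consequently $\sigma_j(a',i)=\sigma_j(b'',i)\in E_j(b)$.
\end{proof}

\begin{theorem}\label{T:up}
If a $\Sigma_n$-formula $\varphi(x)$ of degree at most $q$ is invariant on finite intuitionistic models, then it is equivalent on them to an intuitionistic formula of depth at most $3\ell+1$.
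\end{theorem}
\begin{proof}
Let $a\sim_{3\ell}b$ in finite intuitionistic models $M,N$. Identifying points that see each other yields bisimilar ordered models, so we may assume that $M,N$ are ordered. By Lemma \ref{L:stut} and Theorem \ref{T:strict}, $\varphi$ agrees at $(a,\ell)\in M^\ell$ and $(b,\ell)\in N^\ell$. Hence it agrees at $a$ and $b$. Since $\varphi$ is persistent, Lemma \ref{L:basic}(3) applies.
\end{proof}

For a single predicate the same tools give a much smaller bound.

\begin{lemma}\label{L:one}
$q\leq D(q,1)\leq\Df(q,1)\leq3q+1$.
\end{lemma}
\begin{proof}
We use two classical facts due to Rieger and Nishimura (see \cite{CZ}). First, there are infinitely many inequivalent intuitionistic formulas in $p_1$. If $D(q,1)<q$, then repeated replacement of subformulas of depth $q$ would reduce them all to depth less than $q$, which is impossible.

Second, every point of a finite intuitionistic $\Sigma_1$-model is bisimilar to a point of the ladder $w_0,w_1,\dots$, where $P_1$ holds only at $w_0$, and $w_i<w_{i'}$ iff $i'\leq i-2$. Let $M=\{w_0,\dots,w_r\}$ with $r$ arbitrarily large, and work in $M^K$ with $K=2^q$. We claim that for $j\leq q$ all copies of all the $w_i$ with $i\geq3j+1$ are $\approx_j$-equivalent.

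This is clear for $j=0$. For the step from $j$ to $j+1$, let $g,g'$ have ladder indices at least $3j+4$, and let $z\in T(g)$. The path to $z$ is a copy of a chain $gvv'$, where the entries of $v$ have indices at least $3j+1$ and those of $v'$ at most $3j$. Take a chain $v''$ of $\min(|v|,2^j+1)$ copies of $w_{3j+2}$. Then $g'v''v'$ is a chain. By \eqref{E:path}, (C), (L) and the induction hypothesis, the end of a corresponding path in $T(g')$ answers $z$ for $j$ further rounds. This proves the claim.

Thus a formula $\varphi$ of degree at most $q$, invariant on finite intuitionistic models, has one truth value at all the $w_i$ with $i>3q$. Moreover, $w_i$ is the only ladder point in its $\sim_i$-class. Indeed, $w_0$ has its own colour, only $w_1$ fails to see $w_0$, and for $i\geq2$ the only point other than $w_{i-2}$ that sees $w_{i-2}$ but not $w_{i-1}$ is $w_i$. So $\varphi$ is constant on $\sim_{3q}$-classes in finite intuitionistic models, and Lemma \ref{L:basic}(3) applies.
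\end{proof}

\section{Invariant formulas of large depth}\label{S:Low}

Fix $m\geq1$. For $1\leq b\leq m$, \emph{block} $b$ consists of the \emph{levels} $(b,1),\dots,(b,b)$. We also write $(b-1,0)$ for $(b,b)$, and add a bottom level $(m,0)$. The levels are ordered as follows:
\[
(m,0)<(m,1)<\dots<(m,m)=(m-1,0)<(m-1,1)<\dots<(1,1)=(0,0).
\]
For $1\leq b\leq m$, the level $(b,b)$ carries $b+1$ \emph{labels}, distinguished by \emph{tags} $0,\dots,b$. Every other level carries one label. Block $b$ thus has $2b$ labels, and there are $m(m+1)$ labels above the bottom level.

Give each of these labels a predicate letter. The colour of such a label consists of its own letter and the letters of all labels on lower levels. The bottom label has the empty colour. These colours are distinct, and they increase with the level. A point that has the colour of a label is said to have its level and tag. Other points have no level. Let the quantifier-free formulas $L_{b,i}(y)$ and $E_{b,t}(y)$ say, respectively, that $y$ has level $(b,i)$, and that $y$ has level $(b,b)$ and tag $t$.

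\begin{definition}
Let $y$ be a point of level $(b,0)$ in an intuitionistic model. For $b\geq1$, $V(y)$ is the set of tags of the points $y_b$ over all chains $y\leq y_1\leq\dots\leq y_b$ in which each $y_i$ has level $(b,i)$. For $b=0$, put $V(y)=\{0\}$.
\end{definition}

Thus $V(y)\subseteq\{0,\dots,b\}$, and $V(y)$ depends only on the $\sim_b$-class of $y$. With two quantifiers we can express an approximation to $t\in V(y)$:
\begin{align*}
F_b(y,z)&=y\leq z\wedge\bigwedge_{0<i<b}\exists w(y\leq w\wedge w\leq z\wedge L_{b,i}(w)),\\
W_{b,t}(y)&=L_{b,0}(y)\wedge\exists z(E_{b,t}(z)\wedge F_b(y,z))\quad(b\geq1),\qquad W_{0,0}(y)=L_{1,1}(y).
\end{align*}

\begin{example}
Take four points $y<w_1,w_2<z$ of levels $(3,0)$, $(3,1)$, $(3,2)$, $(3,3)$, with $w_1,w_2$ incomparable and $z$ of tag $t$. Then $W_{3,t}(y)$ holds although $V(y)$ is empty. If $w_1$ and $w_2$ are given separate copies of $z$, the model stays bisimilar and $W_{3,t}(y)$ becomes false.
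\end{example}

To rule this out, we make $V(z)$ a certificate. An element $s>0$ of $V(z)$ will guarantee that level $(b,s)$ is missing below $z$. The element $0$ will guarantee that the tag of $z$ reports $V(y)$ correctly. The certificate is itself read by the same two-quantifier test in the next block, so the degree does not grow with the number of blocks.

\begin{definition}
$\varphi_m(x)$ is $\forall y(x\leq y\to\theta(x,y))$, where $\theta$ is the conjunction of the following formulas, for $1\leq b\leq m$, $0\leq i<b$, $0<s<b$ and distinct $t,t'\in\{0,\dots,b\}$:
\begin{align}
&L_{b,i}(y)\to\exists z(y\leq z\wedge L_{b,i+1}(z)),\label{E:a}\\
&W_{b-1,s}(y)\to\neg\exists z(x\leq z\wedge z\leq y\wedge L_{b,s}(z)),\label{E:b}\\
&E_{b,t}(y)\wedge W_{b-1,0}(y)\to\neg\exists z\bigl(E_{b,t'}(z)\wedge F_b(x,z)\wedge{}\notag\\
&\hspace{9em}\exists w(x\leq w\wedge w\leq y\wedge w\leq z\wedge L_{b,0}(w))\bigr).\label{E:c}
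\end{align}
\end{definition}

The formula $\varphi_m$ has degree at most $3$.

\begin{lemma}\label{L:mean}
In an intuitionistic model, $\varphi_m(a)$ holds iff the following conditions hold, for $1\leq b\leq m$, among the points seen by $a$:
\begin{enumerate}
\item[(i)] each point of level $(b,i)$ with $i<b$ sees a point of level $(b,i+1)$;
\item[(ii)] if $y$ has level $(b,b)$, $s\in V(y)$ and $s>0$, then no point of level $(b,s)$ sees $y$;
\item[(iii)] if $y$ has level $(b,b)$ and tag $t$, and $0\in V(y)$, then $V(w)\subseteq\{t\}$ for each $w\leq y$ of level $(b,0)$.
\end{enumerate}
Consequently $\varphi_m$ is invariant on intuitionistic models.
\end{lemma}
\begin{proof}
Condition (i) restates \eqref{E:a}, and $t\in V(y)$ implies $W_{b,t}(y)$ for every $y$ of level $(b,0)$. Assume $\varphi_m(a)$. Then (ii) follows from \eqref{E:b}. If (iii) failed with $t'\in V(w)$ and $t'\neq t$, then the end $z$ of a chain witnessing $t'\in V(w)$ would violate \eqref{E:c}.

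Conversely, assume (i)--(iii). By (i), the sets $V(y)$ are non-empty above $a$. Suppose that $E_{b,t}(z)$ and $F_b(a,z)$ hold. Every level $(b,s)$ with $0<s<b$ occurs between $a$ and $z$, so (ii) gives $V(z)=\{0\}$. By (iii),
\begin{equation}\label{E:cert}
V(w)=\{t\}\quad\text{for every $w$ of level $(b,0)$ with $a\leq w\leq z$.}
\end{equation}
For $y\geq a$, $F_b(y,z)$ implies $F_b(a,z)$. Hence $W_{b,t}(y)$ implies $t\in V(y)$, and this is trivially true for $b=0$ as well. Now \eqref{E:b} follows from (ii). A violation of \eqref{E:c} would give $V(w)\subseteq\{t\}$ by (iii) and $V(w)=\{t'\}$ by \eqref{E:cert}, which is impossible.

The conjunction of (i)--(iii) is a persistent property of $a$ that depends only on its $\sim_{m+2}$-class. Invariance follows by Lemma \ref{L:basic}(3) and Theorem \ref{T:Ol}.
\end{proof}

\begin{theorem}\label{T:three}
The formula $\varphi_m$ distinguishes two $\sim_{m-1}$-related points of an ordered model. Hence $D(3,m(m+1))\geq m$.
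\end{theorem}
\begin{proof}
Let $G$ have the points
\[
(b,i,t,s)\qquad(1\leq i\leq b\leq m,\quad0\leq t\leq b,\quad0\leq s<i).
\]
Such a point has level $(b,i)$, and has tag $t$ if $i=b$. Add two points $a_0,a_1$ of the bottom level, and write $a_t$ as $(m+1,m+1,0,t)$. For $1\leq b\leq m$, let $(b,0,t,0)$ stand for any point of the form $(b+1,b+1,t^-,t)$. The order of $G$ is the reflexive transitive closure of the following arrows from $(b,i,t,s)$, where $0\leq i<b\leq m$:
\begin{itemize}
\item a \emph{step} to $(b,i+1,t,s)$;
\item if $i+2\leq b$, a \emph{jump} to $(b,i+2,t',s')$ for every $t'\in\{0,\dots,b\}$, where $s'=s$ if $s>0$, and $s'=i+1$ if $s=0$.
\end{itemize}
So $s$ records the first level skipped in the current block, and within a block only a jump can change $t$. Arrows raise the level, so $G$ is an ordered model.

Points on consecutive levels are related only by steps. Hence $V(y)=\{t\}$ for $y=(b+1,b+1,t^-,t)$. Condition (i) is clear. A point of level $(b,s)$ has last coordinate less than $s$, and each point of block $b$ above it has either the same last coordinate or one greater than $s$. This gives (ii). A point $(b,b,t,0)$ can be reached from level $(b,0)$ by steps only, which gives (iii). Thus $\varphi_m$ holds throughout $G$.

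A point of level $(b,0)$, $b\geq1$, sees all the points of the blocks $b-1,\dots,1$. Indeed, for each $t<b$ it sees some $(b,b,t^-,t)$, using at most one jump. From there any $(b-1,i,t,s)$ is reached, again using at most one jump, and we can iterate.

\emph{Claim.} Let $u=(b,i,t,s)$ and $u'=(b,i,t',s')$ be points of $G$, where $1\leq i\leq b\leq m+1$. If $0\leq d\leq b-1-i$, or if $t=t'$ and $0\leq d\leq b-2$, then $u\sim_du'$.

We use induction on $d$. The colours agree, since for $i=b$ the hypothesis forces $t=t'$. Suppose the hypothesis holds for $d+1$, so that $d\leq b-3$. Given $w\geq u$, we find $w'\geq u'$ with $w\sim_dw'$. Fix a point $e\geq u'$ of level $(b-1,0)$.
\begin{itemize}
\item If $w=u$, take $u'$. If $i<b$ and $w=(b,i+1,t,s)$, take $(b,i+1,t',s')$.
\item If $w$ lies higher in block $b$, then a jump followed by steps leads from $u'$ to a point with the level and the third coordinate of $w$. Take that point.
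\item If $w$ has level $(b-1,1)$, take the point one step above $e$. Here $d\leq(b-1)-1-1$.
\item If $w$ lies higher in block $b-1$, then a jump followed by steps leads from $e$ to a point with the level and the third coordinate of $w$. Take that point. Here $d\leq(b-1)-2$.
\item If $w$ lies in one of the blocks $b-2,\dots,1$, then $e$ sees $w$. Take $w$ itself.
\end{itemize}
In the first four cases the induction hypothesis applies. By symmetry, the Claim follows.

In particular, $a_0\sim_{m-1}a_1$. Add a new point $a^*$ of the bottom level, below all the strict successors of $a_0$ and of $a_1$. By induction on $d\leq m-1$ we get $a^*\sim_da_0$: match $a^*$ with $a_0$, a strict successor of $a_0$ with itself, and a strict successor of $a_1$ by means of $a_1\sim_da_0$. But $V(a^*)=\{0,1\}$ and $a^*$ sees $(m,m,0,0)$, so (iii) fails at $a^*$. Thus $\varphi_m$ holds at $a_0$ and fails at $a^*$. Lemmas \ref{L:basic}(1) and \ref{L:mean} give the bound.
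\end{proof}

Each further quantifier buys an exponential. We use the familiar device of representing a predicate by the visibility of a marker.

\begin{lemma}\label{L:code}
$D(q+1,n+1)\geq D(q,2^n)$ and $D(q+2,2)\geq D(q,7)$.
\end{lemma}
\begin{proof}
For each inequality we specify numbers $L,\delta$, an ordered model $S=S_0\cup\{s_1,\dots,s_L\}$ in the smaller vocabulary, and intuitionistic formulas $\varepsilon,\beta_1,\dots,\beta_L$ of depth at most $\delta$.

For the first, $L=2^n$, $\delta=1$ and $S_0=\varnothing$. The $s_r$ are incomparable and have the $2^n$ different colours containing $n+1$. Put $\varepsilon=p_{n+1}$.

For the second, $L=7$ and $\delta=2$. The set $S_0$ consists of three maximal points with the three non-empty colours. The $s_r$ are incomparable points of empty colour, whose sets of strict successors are the seven proper subsets of $S_0$. Let $\varepsilon$ be the disjunction of the $\nu_t$ over the three non-empty colours $t$.

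In both cases let $\beta_r=\nu_t$, where $t$ is the $\sim_{\delta-1}$-class of $s_r$.

Given an intuitionistic $\Sigma_L$-model $M$, form $M^+$ from the disjoint union of $M$ and $S$ as follows. Give each $a\in M$ the empty colour, put it below all of $S_0$, and put it below $s_r$ iff $P_r(a)$ was false in $M$. Then $M^+$ is intuitionistic, and $\varepsilon$ holds exactly on $S$. Each $s_r$ is alone in its $\sim_{\delta-1}$-class in $M^+$. So $\beta_r$ holds at $a\in M$ iff $P_r(a)$ was true.

Let $\varphi$ be a $\Sigma_L$-formula of degree at most $q$ which is invariant on intuitionistic models, and let $\alpha$ be an intuitionistic equivalent of it. Obtain $\varphi'$ from $\varphi$ by restricting its quantifiers to the points where $\varepsilon$ fails, and replacing each of its atoms $P_r(y)$ by $ST(\beta_r,y)$. Then $\psi(x)=ST(\varepsilon,x)\vee\varphi'(x)$ has degree at most $q+\delta$.

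In any intuitionistic model, the points where $\varepsilon$ fails, if there are any, form an intuitionistic $\Sigma_L$-model when $P_r$ is read as $\beta_r$. The formula $\psi$ holds at a point iff either $\varepsilon$ holds there or $\alpha$ holds there in this submodel. By induction on $\alpha$, this is also the truth condition of the formula obtained from $\alpha$ by replacing $p_r$ with $\beta_r\vee\varepsilon$ and $\bot$ with $\varepsilon$. So $\psi$ is invariant. Also, for $a\in M$, $\psi(a)$ holds in $M^+$ iff $\varphi(a)$ holds in $M$.

It remains to translate back. For each intuitionistic $\gamma$ in the smaller vocabulary we define $\gamma^\circ$, of no greater depth, which holds at $a$ in $M$ iff $\gamma$ holds at $a$ in $M^+$. Send letters to $\bot$, keep $\bot$ and $\top$, and commute with $\wedge$ and $\vee$. For $\gamma_1\to\gamma_2$, let $B$ be the set of points of $S$ at which $\gamma_1$ holds and $\gamma_2$ fails. It does not depend on $M$. Put $(\gamma_1\to\gamma_2)^\circ=\bot$ if $B$ meets $S_0$, and otherwise
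\[
(\gamma_1\to\gamma_2)^\circ=(\gamma_1^\circ\to\gamma_2^\circ)\wedge\bigwedge_{s_r\in B}p_r.
\]
If $\psi$ is equivalent to $\gamma$, then $\varphi$ is equivalent to $\gamma^\circ$. This proves both inequalities.
\end{proof}

\section{The main result}\label{S:Main}

\begin{theorem}\label{T:main}
On the class of intuitionistic models, and also on the class of finite intuitionistic models, a formula $\varphi(x)$ is invariant iff it is equivalent to an intuitionistic formula. For either class, the least depth $d$ that suffices for all invariant $\Sigma_n$-formulas of degree at most $q$ satisfies
\[
\exp_{q-3}(n-3)\ \leq\ d\ \leq\ \exp_{q-3}(n+4q)\qquad(q\geq5,\ n\geq2).
\]
In the remaining cases,
\begin{align*}
d&\leq13&&(q\leq2),\\
\lfloor\sqrt n\rfloor-1\leq d&\leq48n+64&&(q=3),\\
2^{\lfloor n/2\rfloor-1}\leq d&\leq2^{n+16}&&(q=4),\\
q\leq d&\leq3q+1&&(n=1,\ q\geq2).
\end{align*}
\end{theorem}
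\begin{proof}
The first sentence follows from Theorems \ref{T:Ol} and \ref{T:up}, and the last line is Lemma \ref{L:one}. By \eqref{E:fin} it suffices to bound $\Df$ from above and $D$ from below. We use the inequality
\begin{equation}\label{E:exp}
\exp_j(x+1)\geq2\exp_j(x)\qquad(j\geq1,\ x\geq0).
\end{equation}

\emph{Upper bounds.} Theorem \ref{T:up} gives $\Df(q,n)\leq3(q+1)(k+1)+4$. For $q=2$ this is $13$. For $q=3$ we have $k=4(n+1)$, and it is $48n+64$.

Let $q\geq4$. Put $x_0=2^{n+2q}$ and $x_{j+1}=x_02^{x_j}$. In ordered models, an atomic type of $s\leq q$ points has at most $2^n4^s\leq x_0$ extensions by one point. The $\equiv_{j+1}$-class of a tuple is determined by its atomic type and the set of $\equiv_j$-classes of its one-point extensions. So, by induction on $j$, if $s+j\leq q$, then the one-point extensions of $s$-tuples of a given atomic type fall into at most $x_j$ classes under $\equiv_j$. In particular, $\tau\leq x_{q-4}$.

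Since $2x_{j+1}\leq2^{2x_j}$, we get
\[
h+1\leq2x_{q-4}\leq U,\qquad\text{where }U=\exp_{q-3}(n+2q+1).
\]
Hence $k+2\leq2^{q-1}U$. Using $3(q+1)\leq2^q$ and \eqref{E:exp},
\[
\Df(q,n)\leq3(q+1)(k+2)\leq2^{2q-1}U\leq\exp_{q-3}(n+4q).
\]

\emph{Lower bounds.} For $q=3$ use Theorem \ref{T:three} with $m=\lfloor\sqrt n\rfloor-1$, if this is positive. Let $q\geq4$ and $n\geq3$, and put $f(x)=2^{x-1}$. Lemma \ref{L:code} gives $D(q,n)\geq D(3,f^{q-3}(n))$, where $f^j$ is the $j$th iterate of $f$. We have $f(n)=2\cdot2^{n-2}$, and $f(2x)\geq2\cdot2^x$ for $x\geq2$. Therefore $f^{q-3}(n)\geq2\exp_{q-3}(n-2)$. Since $m(m+1)\leq2m^2$, Theorem \ref{T:three} yields
\[
D(q,n)\geq\Bigl\lfloor\sqrt{\exp_{q-3}(n-2)}\Bigr\rfloor.
\]
For $q=4$ this is at least $2^{\lfloor n/2\rfloor-1}$. For $q\geq5$ it is at least $\exp_{q-3}(n-3)$, by \eqref{E:exp} with $j=q-4$.

For $n=2$ and $q\geq7$, Lemma \ref{L:code} and the case just proved give
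\[
D(q,2)\geq D(q-2,7)\geq\exp_{q-5}(4)=\exp_{q-3}(1),
\]
which is more than was claimed. The cases left are $q=4$ with $n\leq2$, and $q\in\{5,6\}$ with $n=2$. There the claimed bound is less than $3$, while $D(q,n)\geq D(q,1)\geq q$.
\end{proof}

The characterization in \cite{Ol13} is also proved for arbitrary models, with no conditions on $R$ or on the colours. For that version the optimal depth follows easily from the modal result, and we record it for comparison.

\begin{theorem}\label{T:arb}
A formula $\varphi(x)$ of degree at most $q$ which is invariant on all models, or on all finite models, is equivalent on that class to an intuitionistic formula of depth at most $2^q-1$. This bound is optimal.
\end{theorem}
\begin{proof}
Put $d=2^q-1$. By \cite{Ot04}, on either class a bisimulation-invariant formula of degree at most $q$ is constant on $\sim_d$-classes. Suppose that $\varphi(a)$ holds and that $b$ satisfies every intuitionistic formula of depth at most $d$ true at $a$. Then $c(a)\subseteq c(b)$. If $d>0$, then by Lemma \ref{L:basic}(2) each successor of $b$ is $\sim_{d-1}$-related to a successor of $a$.

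Unravel the models from $a$ and $b$ and cut the trees at distance $d$ from the root. This preserves finiteness and the $\sim_d$-classes of the roots, and it makes the related successors bisimilar. So an asimulation relates the first root to the second, and $\varphi(b)$ holds. Hence $\varphi$ is equivalent to the disjunction of the formulas $\alpha_t$ from the proof of Lemma \ref{L:basic}, taken over the $\sim_d$-classes $t$ in which $\varphi$ holds.

Optimality is shown as in the modal case. The formula $\top\to(\top\to\dots(\top\to p_1)\dots)$ with $d$ implications says that every path of exactly $d$ steps ends in $P_1$. It is not constant on $\sim_{d-1}$-classes, and by repeatedly halving the path it can be written with degree $q$.
\end{proof}

\section{Conclusion and further research}\label{S:End}

By Theorems \ref{T:main} and \ref{T:arb}, the two versions of the asimulation characterization have very different costs. On arbitrary models the depth is $2^q-1$. On the intended models of intuitionistic logic, finite or not, it is a tower of exactly $q-3$ exponentials in the number of predicates, and two predicates already make it non-elementary in $q$.

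The equivalence in Lemma \ref{L:mean} does not use the persistence of colours. So Theorem \ref{T:three} also shows that, over reflexive transitive frames, the modal depth of bisimulation-invariant first-order formulas admits no bound in terms of their degree alone.

Our bounds do not fix the exponent for $q=3$, where the depth is between $\Omega(\sqrt n)$ and $O(n)$. Nor do they fix the constant in the exponent for $q=4$, or the additive term at the top of the tower for $q\geq5$. It would also be of interest to determine the corresponding depths for the models of intermediate logics and for the predicate case treated in \cite{Ol14}.

\end{document}
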